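\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cantor}{\mathcal{C}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title[An explicit algebra on the Cantor set]{An explicit uniform algebra\\ logmodular and regular on the Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46J10}
\keywords{uniform algebra, regular uniform algebra, logmodular, Cantor set, annihilating measure}

\begin{abstract}
We give a short, elementary proof of the theorem of Feinstein and Izzo that the Cantor set carries a nontrivial uniform algebra $A$ that is logmodular and regular on it, with $|A|$ normal. The algebra is defined by listing its generators. Logmodularity and regularity are read off from their moduli, and nontriviality follows from one application of Fubini's theorem.
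\end{abstract}

\maketitle

\section{Introduction}

I.~M.~Gelfand~\cite{Gelfand} asked whether a nontrivial uniform algebra can have the interval $[0,1]$ as its maximal ideal space. His question leads one to ask how much regularity a nontrivial uniform algebra on the interval, or on the Cantor set, can have. Strong regularity on the interval was ruled out by Donald Wilken~\cite{Wilken}. In the other direction, Joel Feinstein and Alexander Izzo~\cite[Theorem~1.2]{FI} recently obtained the following result, and deduced from it that the same holds with the interval in place of the Cantor set. (The terminology is explained in Section~\ref{prelim}.)

\begin{theorem}[Feinstein--Izzo]\label{main-theorem}
The Cantor set $\Cantor$ carries a uniform algebra $A\neq C(\Cantor)$ such that $A$ is logmodular on $\Cantor$, the set $|A|$ is normal on $\Cantor$, and $A$ is regular on $\Cantor$.
\end{theorem}

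Their proof, the only earlier one known to us, starts from the fiber algebra of Kenneth Hoffman and Isadore Singer (\cite{Hoffman-Singer}, \cite[pp.~187--190]{Hoffman}). This restriction of $H^\infty$ to part of its Shilov boundary already has the required properties, but on a nonmetrizable space. Feinstein and Izzo build by induction a separable subalgebra that retains these properties, and then show that the associated quotient space is totally disconnected and has no isolated points.

Our purpose is to prove Theorem~\ref{main-theorem} directly, with no use of analytic functions or of Banach algebra theory. The point is that, apart from nontriviality, the theorem asks only for functions with certain \emph{moduli}, and countably many moduli suffice. The arguments of the functions are at our disposal. We realize the Cantor set as a countable product of Cantor sets, and we multiply each of the desired moduli by a unimodular function of a coordinate that has not yet been used. Every nonempty monomial in the resulting functions then has mean zero, even if some of its exponents are negative, and this provides an annihilating measure.

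The method has well known relatives. Adjoining functions by means of new coordinates, and preserving nontriviality by averaging over those coordinates, is the idea behind the root extensions of Brian Cole~\cite{Cole} (see also \cite[Section~19]{Stout}). Sam Morley~\cite{Morley} has studied extensions with such an averaging operator in general, including those in which the average is taken over a compact group. Our generators have the form of differences of Hardy martingales, in the sense of D.~J.~H.~Garling~\cite{Garling}, with each circle replaced by a Cantor set, and integration in the last variable is a standard device in that subject. What we add is the observation that prescribed moduli, together with the inverses needed for logmodularity, can be adjoined in this way without leaving the Cantor set. No result from these works is used in the proof.

Section~\ref{prelim} contains the definitions and a few elementary facts about the Cantor set. Theorem~\ref{main-theorem} is proved in Section~\ref{section-main-construction}.

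\section{Preliminaries}\label{prelim}

Let $X$ be a compact Hausdorff space. We write $C(X)$ and $C_\R(X)$ for the continuous complex-valued and real-valued functions on $X$, with the supremum norm $\|\cdot\|_X$. A closed unital subalgebra $A$ of $C(X)$ is a \emph{uniform algebra} on $X$ if it separates points, and it is \emph{nontrivial} if $A\neq C(X)$. Its group of invertible elements is written $\inv A$, and $|A|$ stands for $\{|f|:f\in A\}$. The three properties in Theorem~\ref{main-theorem} are defined as in~\cite{FI}:
\begin{enumerate}
\item[(i)] $A$ is \emph{logmodular} on $X$ if the functions $\log|f|$ with $f\in\inv A$ are dense in $C_\R(X)$;
\item[(ii)] $|A|$ is \emph{normal on} $X$ if, whenever $K_0$ and $K_1$ are disjoint closed sets in $X$, some $f\in A$ satisfies $f=0$ on $K_0$ and $|f|=1$ on $K_1$;
\item[(iii)] $A$ is \emph{regular on} $X$ if, whenever $K_0$ is closed in $X$ and $x\in X\setminus K_0$, some $f\in A$ satisfies $f=0$ on $K_0$ and $f(x)=1$.
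\end{enumerate}
Taking $K_1=\{x\}$ and dividing by $f(x)$ shows that (ii) implies (iii). Clearly (iii) implies that $A$ separates points.

We identify $\Cantor$ with $\{0,1\}^\N$, where $\N=\{1,2,\ldots\}$, and we let $\mu$ be the fair coin-tossing measure on $\Cantor$. Define a continuous function of modulus one on $\Cantor$ by
$$
\zeta(t)=\exp\Bigl(2\pi i\sum_{p=1}^\infty t_p2^{-p}\Bigr).
$$
The map $t\mapsto\sum t_p2^{-p}$ carries $\mu$ to Lebesgue measure on $[0,1]$, so
\begin{equation}\label{moments}
\int_\Cantor\zeta^k\,d\mu=\int_0^1e^{2\pi ik\theta}\,d\theta=0
\qquad\text{for every integer } k\neq0.
\end{equation}

Suppose that $X$ is a countably infinite product of copies of $\{0,1\}$. We refer to the entries of a point of $X$ as its \emph{digits}, and we call a function on $X$ a \emph{step function} if it depends on only finitely many digits. Step functions are continuous and have finite range, and only countably many of them are rational-valued. By uniform continuity, the real step functions are dense in $C_\R(X)$. By compactness, two disjoint closed sets $K_0$ and $K_1$ have disjoint projections to some finite set of digits, so there is a $\{0,1\}$-valued step function that is $0$ on $K_0$ and $1$ on $K_1$.

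\section{The main construction}\label{section-main-construction}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
Let $X=\Cantor\times\Cantor\times\cdots$, with points $x=(x_0,x_1,\ldots)$ and product measure $m=\mu\times\mu\times\cdots$. Being a countably infinite product of copies of $\{0,1\}$, the space $X$ is homeomorphic to $\Cantor$, so it suffices to construct the algebra on $X$.

Let $u_1,u_2,\ldots$ be a list of all the step functions on $X$ with nonnegative rational values. Choose integers $0<n_1<n_2<\cdots$ such that $u_j$ depends only on the coordinates $x_n$ with $n<n_j$. Also put $u_0=1$ and $n_0=0$. Define
$$
f_j(x)=u_j(x)\,\zeta(x_{n_j})\qquad (j=0,1,2,\ldots).
$$
Then $f_j$ is continuous, $|f_j|=u_j$, and $f_j$ depends only on the coordinates $x_n$ with $n\leq n_j$. Let $A$ be the closed unital subalgebra of $C(X)$ generated by
$$
\{f_j: j\geq0\}\ \cup\ \{1/f_j: j\geq1 \text{ and } u_j \text{ has no zeros}\}.
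$$
Note that $1/f_0$ has been left out.

Given disjoint closed sets $K_0$ and $K_1$ in $X$, some $u_j=|f_j|$ is $0$ on $K_0$ and $1$ on $K_1$. Thus $|A|$ is normal on $X$. Consequently $A$ is regular on $X$ and separates points, and so it is a uniform algebra on $X$.

Given $w\in C_\R(X)$ and $\vep>0$, choose a real step function within $\vep/2$ of $w$, and move each of its finitely many values by less than $\vep/2$ to the logarithm of a positive rational number. The result is $\log u_j$ for some $j\geq1$ such that $u_j$ has no zeros. Then $f_j\in\inv A$ and $\bigl\|w-\log|f_j|\bigr\|_X<\vep$. Thus $A$ is logmodular on $X$.

To prove that $A$ is nontrivial, we show that
\begin{equation}\label{annihilate}
\int_X f_0\,g\,dm=0\qquad\text{for every } g\in A.
\end{equation}
By linearity and continuity we may assume that $g$ is a finite (possibly empty) product of generators. Collect the powers of each $f_j$ in the product $f_0g$. The exponent of $f_0$ is at least $1$, so there is a last index $r\geq0$ whose exponent is nonzero:
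$$
f_0g=f_0^{k_0}\cdots f_r^{k_r},\qquad k_r\neq0.
$$
Here the $k_j$ are integers, and $k_j$ can be negative only if $u_j$ has no zeros. Hence
$$
(f_0g)(x)=h(x)\,\zeta(x_{n_r})^{k_r},
\qquad\text{where}\quad h=u_r^{k_r}\prod_{j<r}f_j^{k_j}.
$$
The function $h$ is continuous and does not depend on $x_{n_r}$. By Fubini's theorem and \eqref{moments},
$$
\int_Xf_0\,g\,dm=\int_Xh\,dm\cdot\int_\Cantor\zeta^{k_r}\,d\mu=0.
$$
This proves \eqref{annihilate}. Since $\int_Xf_0\ol{f_0}\,dm=1$, the function $\ol{f_0}$ does not belong to $A$.
\end{proof}

The further examples of Feinstein and Izzo, on the interval, on more general spaces, and with dense squares \cite[Theorems~1.4, 1.6, and~1.7 and Corollary~1.5]{FI}, depend on Theorem~\ref{main-theorem} only through its statement. The algebra above can therefore serve as the starting point for all of them. Their general theorem on separable subalgebras \cite[Theorem~1.3]{FI}, which we have neither used nor reproved, and the fiber algebra are then not needed for any of these examples.

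\begin{thebibliography}{9}

\bibitem{Cole}
B.~J.~Cole, \emph{One-point parts and the peak point conjecture}, Ph.D. thesis, Yale University, 1968.

\bibitem{FI}
J.~F.~Feinstein and A.~J.~Izzo, \emph{A nontrivial uniform algebra regular on the Cantor set}, arXiv:2511.14020 (2025).

\bibitem{Garling}
D.~J.~H.~Garling, \emph{On martingales with values in a complex Banach space}, Math. Proc. Cambridge Philos. Soc. \textbf{104} (1988), 399--406.

\bibitem{Gelfand}
I.~M.~Gelfand, \emph{On subrings of the ring of continuous functions} (Russian), Uspekhi Mat. Nauk \textbf{12} (1957), no.~1, 249--251.

\bibitem{Hoffman}
K.~Hoffman, \emph{Banach Spaces of Analytic Functions}, Prentice-Hall, Englewood Cliffs, NJ, 1962.

\bibitem{Hoffman-Singer}
K.~Hoffman and I.~M.~Singer, \emph{Maximal algebras of continuous functions}, Acta Math. \textbf{103} (1960), 217--241.

\bibitem{Morley}
S.~Morley, \emph{Extensions of uniform algebras}, arXiv:1706.06524 (2017).

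\bibitem{Stout}
E.~L.~Stout, \emph{The Theory of Uniform Algebras}, Bogden and Quigley, New York, 1971.

\bibitem{Wilken}
D.~R.~Wilken, \emph{A note on strongly regular function algebras}, Canad. J. Math. \textbf{21} (1969), 912--914.

\end{thebibliography}

\end{document}
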